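\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The existence range at a planar corner]{A short proof of the existence range\\ for power equations at a planar corner}
\author{Claude}
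\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hu, Long, Tao, Wu, and Zou determined the pairs $(\lambda,k)$ for which
$\Delta u=\lambda u^k$ has a positive solution in a planar corner domain,
vanishing on the boundary except at the vertex. We give a short proof of
their theorem from textbook linear elliptic theory. Inversion at the vertex
places the whole domain between two translates of one sector. A concave
function of a harmonic function then supplies barriers for all subcritical
powers and both signs. An explicit test function excludes critical and
supercritical absorption.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\Om$ be a bounded planar domain with one corner $O$. The existence
part of Maz'ya's Problem~50~\cite[Section~6.4]{Mazya} is to decide for which
real $\lambda$ and $k$ there is a positive function $u$ with
\begin{equation}\label{eq:main}
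 \Delta u=\lambda u^k\quad\text{in }\Om,\qquad
 u=0\quad\text{on }\partial\Om\setminus\{O\}.
\end{equation}
Hu, Long, Tao, Wu, and Zou~\cite[Theorem~1.1]{HLTWZ} gave the complete
answer. They deduce it from separate studies of the constant, linear,
negative, sublinear, and superlinear powers.

Here we prove that theorem directly, under the same hypotheses and with all
endpoints. The proof rests on two observations. First, inversion at $O$
turns the two curved sides into curves at bounded distance from two rays.
The inverted domain therefore lies between two translates of a sector, where
harmonic functions are explicit. Second, if $K$ is harmonic, then
$\Delta F(K)=F''(K)|\nabla K|^2$. For a suitable $K$, this identity reduces
the construction of barriers to the convergence of
\begin{equation}\label{eq:integral}
 \int_0^\infty\frac{s^k\dd s}{(1+s)^{2+2\theta/\pi}},
\end{equation}
where $\theta$ is the angle at $O$. The integral converges exactly in the
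existence range for absorption, that is, for the equation with $\lambda>0$.

\subsection{Notation}
As in~\cite{HLTWZ}, $\Om\subset\C$ is a bounded connected Lipschitz domain,
$O\in\partial\Om$, and $\Gamma=\partial\Om\setminus\{O\}$ is of class $C^2$.
The two boundary arcs issuing from $O$ are $C^2$ up to $O$ and enclose an
interior angle $\theta\in(0,2\pi)$. The domain may be multiply connected. Put
\[
 \beta=\frac\pi\theta,\qquad k_c=1+\frac2\beta,\qquad
 d(z)=\dist(z,\partial\Om),
\]
and write $\Lambda_1$ for the lowest Dirichlet eigenvalue of $-\Delta$ in
$\Om$. Following~\cite{HLTWZ}, we call $u$ a \emph{natural solution} if
$u\in C^2(\Om)\cap C(\overline\Om\setminus\{O\})$, $u>0$ in $\Om$,
and~\eqref{eq:main} holds. Nothing is assumed about $u$ at $O$.

\subsection{Existence}
\begin{theorem}[Hu--Long--Tao--Wu--Zou]\label{thm:main}
Problem~\eqref{eq:main} has a natural solution precisely in the following
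cases:
\begin{enumerate}
\item $\lambda=0$, with $k$ arbitrary;
\item $\lambda<0$ and $k\ne1$;
\item $-\Lambda_1\le\lambda<0$ and $k=1$;
\item $\lambda>0$ and $-1<k<k_c$.
\end{enumerate}
\end{theorem}

The paper~\cite{HLTWZ} also classifies solutions and studies their Hessians.
Those further results are not reproved here.

\subsection{Related results}
For $k>1$ and $\lambda>0$, removability of the vertex of a cone is due to
Fabbri and V\'eron~\cite{FV}. Marcus and V\'eron~\cite{MV} classified the
singular solutions in cones and identified the critical exponent at any
point of a Lipschitz boundary that has a tangent cone. The proof
in~\cite{HLTWZ} transfers the cone theorems to a curved corner through a
conformal chart and Keller--Osserman bounds. Its other cases use the Martin
representation and estimates of Green potentials. For $k=1$ it also uses the
Green kernel of $-\Delta+\lambda$, the Cranston--McConnell inequality, and
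the boundary Harnack principle. None of these results is needed below.

The techniques we use are well known. Controlling the potential of $K^k$ by
$K$ is a standard way to find solutions comparable to a harmonic function
$K$. See Grigor'yan--Verbitsky~\cite{GV} for general powers, and
Hirata~\cite{Hirata} and Ben Boubaker~\cite{BB} for related constructions by
Kato classes. Concave functions of harmonic functions appear in the
supersolution construction for Hardy inequalities~\cite{DFP}. The argument
of Proposition~\ref{prop:large} is the test function method of
Baras--Pierre~\cite{BP} and Mitidieri--Pohozaev~\cite{MP}, which
Laptev~\cite{Laptev} applied in cones. The obstruction at $k=-1$ is familiar
from singular Dirichlet problems~\cite{CLM}. The eigenvalue bound in
Section~\ref{sec:linear}, and the supersolution and minimization in
Section~\ref{sec:source}, are classical and are also used in~\cite{HLTWZ};
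for negative-power sources see~\cite{CRT,LM}. The simplification comes from
combining the inclusions of Lemma~\ref{lem:sector} with the single barrier of
Proposition~\ref{prop:barrier}.

\subsection{Organization and conventions}
Section~\ref{sec:geometry} constructs the barrier. Sections~\ref{sec:linear}
and~\ref{sec:sub} apply it to the linear equation and to the other
subcritical powers. Section~\ref{sec:abs} proves nonexistence for
absorption, Section~\ref{sec:source} treats the remaining sources, and
Section~\ref{sec:range} collects the cases. The letters $c,C$ stand for
positive constants that may vary between lines. We use the maximum principle
and interior elliptic estimates without comment.

\section{Geometry and linear estimates}\label{sec:geometry}
\subsection{Elliptic tools}
We need three standard facts about boundary behavior.
\begin{enumerate}
\item[(E1)] Let $B$ be a small disc centered on $\Gamma$. There are a
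concentric disc $B'$ and a constant $C$ with the following property. If
$v\in C(\overline{\Om\cap B})$ is subharmonic in $\Om\cap B$, vanishes on
$\Gamma\cap B$, and satisfies $v\le M$, then $v\le CMd$ in $\Om\cap B'$.
To see this, fix a small $\rho$, let $B_\rho(y)$ be the exterior disc
touching $\Gamma$ at the point nearest to a given point of $\Om\cap B'$, and
compare $v$ with $M\log_2(|z-y|/\rho)$ in $\Om\cap B_{2\rho}(y)$.
\item[(E2)] A bounded harmonic function that vanishes continuously on a
$C^2$ boundary portion is locally $C^{1,1/2}$ up to that portion. Its norm on
a compact subset is at most $C$ times its supremum norm, where $C$ depends
only on the $C^2$ bounds of the portion and the distance to the rest of the
boundary~\cite[Corollary~8.36]{GT}. If the function is positive, its gradient
does not vanish on that portion, by Hopf's lemma~\cite[Lemma~3.4]{GT}.
\item[(E3)] For $f\in L^2(\Om)$, the solution $\G[f]\in H^1_0(\Om)$ of
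$-\Delta v=f$ is continuous on $\overline\Om$ and zero on
$\partial\Om$~\cite[Theorems~8.16 and~8.29]{GT}.
\end{enumerate}
We also recall the method of sub- and supersolutions~\cite{Sattinger}.

\begin{lemma}\label{lem:iteration}
Let $J$ be an open interval and $f\in C^\infty(J)$. Suppose that
$V_1,V_2,W\in C^\infty(\Om)$ take values in $J$ and satisfy
\[
 V_i\le W,\qquad \Delta V_i\ge f(V_i),\qquad \Delta W\le f(W).
\]
Then $\Delta u=f(u)$ has a smooth solution in $\Om$ with
$\max\{V_1,V_2\}\le u\le W$.
\end{lemma}
\begin{proof}
Fix a smooth domain $D\Subset\Om$. Choose $m>0$ so that $mt-f(t)$ increases
on an interval containing the values of $V_1,V_2,W$ on $\overline D$.
Starting from $w_0=W$, solve
\[
 (m-\Delta)w_{n+1}=mw_n-f(w_n)\quad\text{in }D,\qquad
 w_{n+1}=W\quad\text{on }\partial D.
\]
By induction $V_i\le w_{n+1}\le w_n$, so $w_n$ decreases to a solution in $D$
between the given bounds. As $D$ exhausts $\Om$, a subsequence of these
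solutions converges in $C^2_{\rm loc}(\Om)$.
\end{proof}

When there is only one subsolution $V$, we take $V_1=V_2=V$.

\subsection{Two sectors after inversion}
Choose coordinates in which $O=0$ and the tangent sector at $O$ is
\[
 S=\{re^{i\varphi}:r>0,\ |\varphi|<\theta/2\}.
\]
Since the two arcs are $C^2$, for some $r_0>0$ we have
\begin{equation}\label{eq:polar}
 \Om\cap B_{r_0}(0)=\{re^{i\varphi}:0<r<r_0,\ \alpha_-(r)<\varphi<\alpha_+(r)\},
\end{equation}
where $\alpha_\pm(r)=\pm\theta/2+O(r)$.

\begin{lemma}\label{lem:sector}
There is $L>0$ such that, for every $z\ne0$,
\begin{equation}\label{eq:sector}
 \frac1z-L\in S\ \Longrightarrow\ z\in\Om,\qquad\qquad
 z\in\overline\Om\ \Longrightarrow\ \frac1z+L\in S.
\end{equation}
\end{lemma}
\begin{proof}
Put $\sigma(w)=\sin(\theta/2)\Re w-\cos(\theta/2)|\Im w|$, so that
$S=\{\sigma>0\}$. For $z=re^{i\varphi}$ with $|\varphi|\le\pi$,
\[
 \sigma(1/z)=r^{-1}\sin(\theta/2-|\varphi|).
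\]
Use~\eqref{eq:polar} for $r<r_0$, and $|\sigma(1/z)|\le1/r_0$ for $r\ge r_0$.
This gives a constant $M$ such that $\sigma(1/z)\ge-M$ when
$z\in\overline\Om$, and $\sigma(1/z)\le M$ when $z\notin\Om$. Since
$\sigma(w\pm L)=\sigma(w)\pm L\sin(\theta/2)$, any $L>M/\sin(\theta/2)$ works.
\end{proof}

Define $h(w)=\Re w^\beta$ in $S$ and $h=0$ elsewhere. This function is
continuous and subharmonic in $\C$, positive and harmonic in $S$, and
homogeneous of degree $\beta$. It is also nondecreasing in $\Re w$. Indeed,
$S+t\subset S$ for $t>0$, and in $S$ we have
$|\arg w^{\beta-1}|\le|\pi-\theta|/2<\pi/2$, so that $\Re(\beta w^{\beta-1})>0$.

\subsection{A singular harmonic function}
\begin{lemma}\label{lem:K}
There is an unbounded positive harmonic function $K$ in $\Om$ that vanishes
continuously on $\Gamma$ and satisfies
\begin{equation}\label{eq:grad}
 |\nabla K|^2\ge c_0(1+K)^{2+2/\beta}\quad\text{in }\Om\setminus E
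\end{equation}
for some $c_0>0$ and some compact set $E\subset\Om$.
\end{lemma}
\begin{proof}
Set $H_\pm(z)=h(1/z\pm L)$, so $0\le H_-\le H_+$. By~\eqref{eq:sector}, $H_+$
is harmonic in $\Om$, while $H_-$ is subharmonic and vanishes on $\Gamma$.
Consider the functions $v\in C(\overline\Om\setminus\{0\})$ that are
subharmonic in $\Om$, zero on $\Gamma$, and at most $H_+$. This family
contains $H_-$ and is closed under maxima and under harmonic replacement in
interior discs. By Perron's argument its supremum $K$ is harmonic, and
\begin{equation}\label{eq:K}
 h(1/z-L)\le K(z)\le h(1/z+L).
\end{equation}
Applying (E1) to every member of the family gives $K\le Cd$ near each point
of $\Gamma$. The lower bound in~\eqref{eq:K} shows that $K$ is nonnegative
and unbounded, hence positive. The upper bound gives $1+K\le C|z|^{-\beta}$.
It therefore suffices to prove that
\begin{equation}\label{eq:grad2}
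 |\nabla K(z)|\ge c|z|^{-\beta-1}\quad\text{outside a compact subset of }\Om.
\end{equation}

Let $K_\eps(x)=\eps^\beta K(\eps x)$ in $\Om_\eps=\eps^{-1}\Om$.
By~\eqref{eq:K} and homogeneity,
\[
 h(1/x-\eps L)\le K_\eps(x)\le h(1/x+\eps L).
\]
Thus, as $\eps\downarrow0$, the gradients $\nabla K_\eps$ converge locally
uniformly in $S$ to $\nabla\Re x^{-\beta}$, which has length $\beta$ when
$|x|=1$. In the annulus $1/2<|x|<2$ the functions $K_\eps$ are uniformly
bounded, and $\partial\Om_\eps$ consists of two arcs converging in $C^2$ to
the sides of $S$. By (E2), the gradients are uniformly H\"older continuous on
the arcs $\Om_\eps\cap\{|x|=1\}$. Hence $|\nabla K_\eps|\ge\beta/2$ on the
whole arc for all small $\eps$. This is the inequality in~\eqref{eq:grad2} on
$\Om\cap B_\delta(0)$, for some $\delta>0$. On the compact set
$\overline\Om\setminus B_\delta(0)$, the gradient $\nabla K$ is continuous
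and has no zero on $\Gamma$, again by (E2). This proves~\eqref{eq:grad2}.
\end{proof}

\subsection{One barrier for all subcritical powers}
\begin{proposition}\label{prop:barrier}
Let $-1<k<k_c$. There is $P\in C^\infty(\Om)$ such that
\begin{equation}\label{eq:barrier}
 -\Delta P\ge K^k,\qquad 0\le P\le CK.
\end{equation}
Moreover, for each $\eps>0$ there is $C_\eps$ with $P\le\eps K+C_\eps$.
\end{proposition}
\begin{proof}
The function $\omega(s)=s^k(1+s)^{-2-2/\beta}$ is the integrand
in~\eqref{eq:integral}, and it belongs to $L^1(0,\infty)$ because
$-1<k<k_c$. Put
\[
 F(t)=\int_0^\infty\min\{s,t\}\,\omega(s)\dd s\qquad(t>0).
\]
Then $F''=-\omega$ and $0\le F(t)\le Ct$, and dominated convergence gives
$F(t)/t\to0$ as $t\to\infty$. The function
\[
 -\Delta F(K)=\omega(K)|\nabla K|^2
\]
is nonnegative in $\Om$, and by~\eqref{eq:grad} it is at least $c_0K^k$
outside $E$.

To cover $E$, choose $0\le\chi\in C_c^\infty(\Om)$ with $\chi\ge K^k$ on $E$.
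The function $g=\G[\chi]$ is smooth, nonnegative, and bounded. Take $C$ with
$g\le CK$ on $\supp\chi$. Outside $\supp\chi$ the function $g-CK$ is
harmonic. Its upper limit is nonpositive at every point of $\partial\Om$,
including $O$, by (E3) and $K>0$. Hence $g\le CK$ in $\Om$, and
$P=c_0^{-1}F(K)+g$ has all the stated properties.
\end{proof}

\section{The linear equation}\label{sec:linear}
\begin{proposition}\label{prop:linear}
For $k=1$, a natural solution exists if and only if $\lambda\ge-\Lambda_1$.
\end{proposition}
\begin{proof}
Let $u$ be a natural solution and $\xi\in C_c^\infty(\Om)$. Multiplying the
equation by $\xi^2/u$ gives
\[
 -\lambda\int_\Om\xi^2
 =\int_\Om\Bigl(|\nabla\xi|^2-\Bigl|\nabla\xi-\frac\xi u\nabla u\Bigr|^2\Bigr)
 \le\int_\Om|\nabla\xi|^2,
\]
so $-\lambda\le\Lambda_1$. For $\lambda=-\Lambda_1$ the positive first
eigenfunction is a natural solution, by (E3).

Now let $\lambda>-\Lambda_1$. Then $\cL=-\Delta+\lambda$ is coercive on
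$H^1_0(\Om)$, so $\cL Z=1$ has a solution $Z\in H^1_0(\Om)$. Testing with its
negative part gives $Z\ge0$. Since $Z=\G[1-\lambda Z]$, it is bounded and
vanishes continuously on $\partial\Om$. Take $P$ from
Proposition~\ref{prop:barrier} with $k=1$, choose $b>0$ with
$2|\lambda|P\le K/2+b$, and put $Q=2|\lambda|P+|\lambda|bZ$. Then
\[
 \cL Q\ge2|\lambda|K-|\lambda|(K/2+b)+|\lambda|b\ge|\lambda|K=|\cL K|.
\]
Thus $K+Q$ is a supersolution, while $K-Q$ and $0$ are subsolutions.
Lemma~\ref{lem:iteration} gives a solution of $\cL u=0$ with
\[
 \max\{0,K-Q\}\le u\le K+Q.
\]
It vanishes continuously on $\Gamma$. It is nonzero because
$K-Q\ge K/2-C$ and $K$ is unbounded. The strong maximum principle gives $u>0$.
\end{proof}

\section{Subcritical powers}\label{sec:sub}
\begin{proposition}\label{prop:sub}
If $-1<k<k_c$ and $k\ne1$, a natural solution exists for every $\lambda\in\R$.
\end{proposition}
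\begin{proof}
Take $P$ from Proposition~\ref{prop:barrier} and fix $\eps>0$ with
$\eps P\le K/2$. Since $k\ne1$, there is $A>0$ with
\begin{equation}\label{eq:amplitude}
 2^{|k|}|\lambda|A^{k-1}\le\eps.
\end{equation}
The functions $V=A(K-\eps P)$ and $W=A(K+\eps P)$ lie between $AK/2$ and
$2AK$. Therefore
\[
 |\lambda|\max\{V^k,W^k\}\le2^{|k|}|\lambda|A^kK^k\le A\eps K^k
 \le\Delta V=-\Delta W.
\]
Lemma~\ref{lem:iteration}, with $J=(0,\infty)$, gives a solution with
$V\le u\le W$. These bounds make $u$ positive in $\Om$ and continuous with
value zero on $\Gamma$.
\end{proof}

\begin{remark}
Along the positive real axis $K\to\infty$ as $z\to0$, so $P/K\to0$ and
$u/K\to A$. Different values of $A$ in~\eqref{eq:amplitude} thus give
different solutions, and we obtain a continuum of them for either sign
of~$\lambda$.
\end{remark}

\section{Nonexistence for absorption}\label{sec:abs}
\subsection{Powers at most $-1$}
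\begin{proposition}\label{prop:small}
There is no natural solution if $\lambda>0$ and $k\le-1$.
\end{proposition}
\begin{proof}
Suppose that $u$ is one, and work in a small neighborhood in $\Om$ of a point
of $\Gamma$. There $u\le1$, and $u\le Cd$ by (E1) because $u$ is subharmonic.
Hence $\Delta u\ge\lambda/u\ge2b/d$ for some $b>0$. Near the chosen point,
$d$ is $C^2$ up to $\Gamma$ with $|\nabla d|=1$~\cite[Lemma~14.16]{GT}.
After shrinking the neighborhood,
\[
 \Delta(d\log d)=\frac1d+(1+\log d)\Delta d\le\frac2d.
\]
So $v=u-b\,d\log d$ is subharmonic and vanishes continuously on $\Gamma$.
A second use of (E1) gives $v\le Cd$. This contradicts $v\ge b\,d\log(1/d)$.
\end{proof}

\subsection{Critical and supercritical powers}
\begin{proposition}\label{prop:large}
There is no natural solution if $\lambda>0$ and $k\ge k_c$.
\end{proposition}
\begin{proof}
Suppose that $u$ is one. The sector $S$ is invariant under $w\mapsto1/w$.
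By~\eqref{eq:sector}, the M\"obius map
\[
 T(z)=\frac1{1/z+L}=\frac z{1+Lz}
\]
has no pole in $\overline\Om$, fixes $0$, and sends
$\overline\Om\setminus\{0\}$ into $S$. Put $D=T(\Om)$ and $v=u\circ T^{-1}$.
Then $v$ is smooth and positive in $D$ and vanishes continuously on
$\partial D\setminus\{0\}$. Since $|T'|$ is bounded on $\overline\Om$,
\[
 \Delta v\ge cv^k\quad\text{in }D.
\]

Let $0\le\xi\in C^2(S)$ vanish near $0$, and let $t>0$ be a regular value of
$v$. The set $\{v\ge t\}\cap\supp\xi$ is compact in $D$, so Green's formula
gives
\[
 \int_{\{v>t\}}\bigl(\xi\Delta v-(v-t)\Delta\xi\bigr)
 =-\int_{\{v=t\}}\xi|\nabla v|\le0.
\]
By Sard's theorem we may let $t\downarrow0$, which yields
\begin{equation}\label{eq:test}
 c\int_Dv^k\xi\le\int_Dv|\Delta\xi|.
\end{equation}

Fix a smooth nondecreasing function $\eta$ equal to $0$ on $[0,1]$ and to $1$
on $[2,\infty)$. With $r=|w|$, $0<\eps<1$, and $m=2k/(k-1)>2$, take
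\[
 \xi_\eps=h\zeta,\qquad \zeta(r)=\eta(r/\eps)^m.
\]
Since $h$ is harmonic in $S$ and homogeneous of degree $\beta$,
\[
 \Delta\xi_\eps=h\Bigl(\zeta''+\frac{2\beta+1}r\zeta'\Bigr).
\]
This vanishes outside $A_\eps=\{\eps<r<2\eps\}$. On $A_\eps$ the identity
$m-2=m/k$ gives
\[
 |\Delta\xi_\eps|\le C\eps^{-2}h\,\eta(r/\eps)^{m-2}
 =C\eps^{-2}\xi_\eps^{1/k}h^{1-1/k}.
\]
Also $\int_{A_\eps}h=C\eps^{\beta+2}$. Thus~\eqref{eq:test} and H\"older's
inequality imply
\begin{equation}\label{eq:holder}
 \int_Dv^k\xi_\eps
 \le C\eps^{(\beta(k-1)-2)/k}\Bigl(\int_{D\cap A_\eps}v^k\xi_\eps\Bigr)^{1/k}.
\end{equation}
Both integrals are finite, and the exponent of $\eps$ is nonnegative because
$k\ge k_c$. Since $k>1$, the left side is bounded independently of $\eps$.
As $\xi_\eps\uparrow h$ when $\eps\downarrow0$, we get $v^kh\in L^1(D)$. The
integral over $D\cap A_\eps$ in~\eqref{eq:holder} then tends to zero, so
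$\int_Dv^kh=0$. This is impossible, because $v$ and $h$ are positive in $D$.
\end{proof}

\section{Negative-power and superlinear sources}\label{sec:source}
\begin{proposition}\label{prop:source}
If $\lambda<0$, and $k<0$ or $k>1$, there is a bounded natural solution.
\end{proposition}
\begin{proof}
Write $a=-\lambda$. For $k<0$ put $\tau=\G[1]>0$ and $s=1/(1-k)\in(0,1)$.
Concavity of $t^s$ gives
\[
 -\Delta\tau^s\ge s\tau^{s-1}=s(\tau^s)^k,
\]
so $W=A\tau^s$ is a supersolution when $sA^{1-k}\ge a$. Since $\tau$ is
bounded, for small $\eps>0$ the function $V=\eps\tau$ satisfies $V\le W$ and
$-\Delta V=\eps\le aV^k$. Lemma~\ref{lem:iteration} gives a solution between
$V$ and $W$, and it is natural by (E3).

For $k>1$, recall that $H^1_0(\Om)$ embeds compactly into every $L^q(\Om)$
with $q<\infty$. Hence $\int_\Om|\nabla v|^2$ attains its minimum $\mu>0$ on
$\{v\in H^1_0(\Om):\|v\|_{L^{k+1}}=1\}$ at some $v\ge0$, and
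$-\Delta v=\mu v^k\in L^2(\Om)$. By (E3), $v$ is continuous on
$\overline\Om$ and zero on $\partial\Om$. Interior regularity and the strong
maximum principle make it $C^2$ and positive in $\Om$. Then
$u=(\mu/a)^{1/(k-1)}v$ solves~\eqref{eq:main}.
\end{proof}

\section{The existence range}\label{sec:range}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\lambda=0$ take $u=K$. For $k=1$ the assertion is
Proposition~\ref{prop:linear}. Let $k\ne1$. If $\lambda<0$,
Propositions~\ref{prop:sub} and~\ref{prop:source} together provide a solution
for every such $k$. If $\lambda>0$, Proposition~\ref{prop:sub} provides one
for $-1<k<k_c$, and Propositions~\ref{prop:small} and~\ref{prop:large}
exclude all other powers.
\end{proof}

\end{document}
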